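\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\BDA}{\mathrm{BDA}_{\Psi,r}}
\newcommand{\VDA}{\mathrm{VDA}_{\Psi,r}}

\begin{document}

\title{\Large\bf A short proof of the BDA criterion for Hankel operators\\ on Fock-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14.5cm}\small
\noindent{\bf Abstract}\quad Zeng, Wang and Hu showed that a Hankel operator on a Fock-type space of Seip and Youssfi is bounded exactly when its symbol has bounded distance to analytic functions. We give a short proof that quotes only H\"ormander's $L^2$ estimate. It needs no reproducing kernel estimates, no Bergman metric, no Carleson measures and no decomposition of the symbol. Sufficiency follows from a local-to-global inequality for the distance to holomorphic functions, and necessity from an explicit test function. The proof works for every radius and with one hypothesis fewer on the weight. We also recover the criteria for compactness and for all Schatten classes.

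\smallskip\noindent{\bf Mathematics Subject Classification (2020).}\quad Primary 47B35, 30H20; Secondary 32A36, 32W05.

\smallskip\noindent{\bf Keywords.}\quad Fock-type space, Hankel operator, peak function, Schatten class.
\end{minipage}
\end{center}

\section{Introduction}

Fix $n\ge1$ and a nonnegative $C^3$ function $\Psi$ on $[0,\infty)$ with
\begin{equation}\label{h1}
\Psi'>0,\qquad \Psi''\ge0,\qquad \Psi'''\ge0 .
\end{equation}
Put $\Phi(x)=x\Psi'(x)$ and assume that, for some $\eta<1/2$,
\begin{equation}\label{h2}
\Phi''(x)=O\bigl(x^{-1/2}\Phi'(x)^{1+\eta}\bigr)\qquad(x\to\infty).
\end{equation}
On $\C^n$, with Lebesgue measure $dV$, write $\varphi(z)=\Psi(|z|^2)$ and $d\mu_\Psi=e^{-\varphi}dV$. The entire functions in $L^2_\Psi=L^2(d\mu_\Psi)$ form the Fock-type space $F^2_\Psi$ of Seip and Youssfi \cite{SY}. We write $\|\cdot\|_\Psi$ for the norm, $P$ for the orthogonal projection onto $F^2_\Psi$, $K_z=K(\cdot,z)$ for the reproducing kernel, and $k_z=K_z/\|K_z\|_\Psi$. The kernels span a dense subspace $\Gamma$ of $F^2_\Psi$. A measurable function $f$ belongs to the symbol class $\mathcal S$ if $f\Gamma\subset L^2_\Psi$, and its Hankel operator is
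$$H_fg=fg-P(fg),\qquad g\in\Gamma .$$
Since $K_0$ is a nonzero constant, every symbol is locally square integrable.

Luecking \cite{L} found that on the Bergman space of the disc the size of $H_f$ is governed by the local distance from $f$ to holomorphic functions. His theorem was carried to domains in $\C^n$ by Li \cite{Li} and Zimmer \cite{Z}, to Fock spaces by Hu and Virtanen \cite{HV1,HV2}, and to $F^2_\Psi$ by Zeng, Wang and Hu \cite{ZWH}. Our aim is a simpler proof of the last result.

Its statement involves anisotropic balls. Let $P_z$ be the orthogonal projection of $\C^n$ onto $\C z$, with the convention $P_0=I$, and set
$$|\xi|_z=\max\bigl\{\Phi'(|z|^2)^{1/2}|P_z\xi|,\ \Psi'(|z|^2)^{1/2}|\xi-P_z\xi|\bigr\},\qquad D(z,r)=\{w:|w-z|_z<r\}.$$
With $H(D)$ the holomorphic functions on $D$ and $|D|$ its volume, put
$$G_r(f)(z)=\inf_{h\in H(D(z,r))}\Bigl(\frac1{|D(z,r)|}\int_{D(z,r)}|f-h|^2\,dV\Bigr)^{1/2}.$$
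Polynomials with rational complex coefficients give the same infimum. So $G_r(f)$ is measurable, and it does not matter that \cite{ZWH} uses closed balls. We write $f\in\BDA$ if $\|f\|_{\BDA}=\sup_zG_r(f)(z)$ is finite, and $f\in\VDA$ if in addition $G_r(f)$ tends to $0$ at infinity. The main theorem and its companion read as follows.

\begin{theorem}\label{T1}
Let $f\in\mathcal S$ and let $r>0$ be arbitrary. The operator $H_f:F^2_\Psi\to L^2_\Psi$ is bounded precisely when $f\in\BDA$, and
$$\|H_f\|\simeq\|f\|_{\BDA}.$$
\end{theorem}

\begin{theorem}\label{T2}
Let $f\in\mathcal S$ and let $r>0$ be arbitrary. The operator $H_f$ is compact precisely when $f\in\VDA$.
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{ZWH}. There the conditions are stated for some $r$, and it is asked whether $\BDA$ depends on $r$. Theorem \ref{T1} shows that for symbols in $\mathcal S$ it does not. When $n>1$, that paper also imposes \eqref{h2} with $\Psi$ in place of $\Phi$, which we do not need.

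The same lemmas lead to the criterion \cite[Theorem 1.4]{ZWH} for the Schatten class $S_p$ of compact operators with singular values in $\ell^p$. Let $d\nu_\Psi(z)=K(z,z)\,d\mu_\Psi(z)$.

\begin{theorem}\label{T3}
For $f\in\mathcal S$ and $0<p,r<\infty$, these three conditions are equivalent.\\
\textup{(A)} $H_f\in S_p$.\\
\textup{(B)} $G_r(f)\in L^p(d\nu_\Psi)$.\\
\textup{(C)} The function $z\mapsto\|H_fk_z\|_\Psi$ is in $L^p(d\nu_\Psi)$.\\
Moreover,
$$\|H_f\|_{S_p}^p\simeq\int_{\C^n}G_r(f)^p\,d\nu_\Psi\simeq\int_{\C^n}\|H_fk_z\|_\Psi^p\,d\nu_\Psi(z).$$
\end{theorem}

The proof of boundedness in \cite{ZWH} rests on the kernel estimates and the description of the Bergman metric in \cite{SY}, and on a Carleson embedding theorem. It builds a smooth partition of unity with separate radial and tangential derivative bounds, splits the symbol as $f_1+f_2$, and treats the two parts by different methods. The later proofs known to us also go through kernel estimates and Carleson measures. Fan, Wang and Zeng \cite{FWZ} cover $n=1$ within a class of weights defined by kernel estimates. Liu, Wang and Zeng \cite{LWZ} allow every $n$ and every radius, but they assume a doubling condition that excludes weights such as $\Psi(x)=e^x$.

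Two observations replace this apparatus. The first is that the distance from any $u\in L^2_\Psi$ to $F^2_\Psi$ is comparable to the $\ell^2$ norm of its local distances to holomorphic functions (Lemma \ref{glue}). Patching local approximants and correcting with $\db$ is the idea of \cite{L,Li}. We apply it to $u=fg$ instead of $f$, so that only one estimate is needed. We also measure derivatives in the norm $|\cdot|_z$, which makes the anisotropic bounds automatic.

The second observation concerns the converse. As in \cite{ZWH}, one tests $H_f$ on a function that has no zeros in $D(z,r)$. This function need not be a kernel: an exponential times a rescaled $\sinh\zeta/\zeta$ will do, for every $r$ (Lemma \ref{peak}). The exponential is the usual one attached to a tangent plane of a convex weight. Peak functions for other weights are constructed by different means in \cite{BDK,LWZ}.

Section \ref{s2} contains the geometry of the balls and the test function. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5} are needed only for Theorem \ref{T3}. Apart from elementary complex and functional analysis, the only result used without proof is H\"ormander's estimate (Lemma \ref{hor}).

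The constants implicit in $\lesssim$ and $\simeq$ may depend on $n$, $\Psi$, $p$, the radii and the chosen lattice, but never on points or functions. We write $\chi_D$ for the indicator of $D$ and $\|u\|_D=\|\chi_Du\|_\Psi$.

\section{Preliminaries}\label{s2}

For real $t$ put $\psi(t)=\Psi(t^2)$, $\lambda(t)=\Phi'(t^2)^{1/2}$ and $\tau(t)=\Psi'(t^2)^{1/2}$. From $\Phi'(x)=\Psi'(x)+x\Psi''(x)$ we get
\begin{equation}\label{basic}
0<\tau(0)\le\tau\le\lambda,\qquad \psi'(t)=2t\tau(t)^2,\qquad 2\lambda^2\le\psi''\le4\lambda^2 .
\end{equation}
With $\lambda,\tau$ evaluated at $|z|$, we have $|D(z,r)|\simeq\lambda^{-2}\tau^{2-2n}$, and the Levi form of $\varphi$ is
\begin{equation}\label{levi}
\mathcal L_z(\xi)=\sum_{j,l}\frac{\partial^2\varphi(z)}{\partial z_j\partial\bar z_l}\,\xi_j\bar\xi_l=\lambda^2|P_z\xi|^2+\tau^2|\xi-P_z\xi|^2\simeq|\xi|_z^2 .
\end{equation}
Likewise, for a real parameter $s$,
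\begin{equation}\label{hess}
0\le\frac{d^2}{ds^2}\Big|_{s=0}\varphi(z+s\xi)=2\Psi'(|z|^2)|\xi|^2+4\Psi''(|z|^2)\bigl(\operatorname{Re}(\xi\cdot\bar z)\bigr)^2\le4\mathcal L_z(\xi).
\end{equation}

The norms $|\cdot|_z$ vary slowly. This is the only place where \eqref{h2} is used. Related estimates for $\Phi'$ and $\Psi'$ appear in \cite{SY}.

\begin{lemma}\label{slow}
Let $R>0$. As $|z|\to\infty$, we have $|\xi|_w/|\xi|_z\to1$ uniformly for $w\in D(z,R)$ and $\xi\ne0$. Consequently $|\cdot|_w\simeq|\cdot|_z$ for all $z\in\C^n$ and $w\in D(z,R)$.
\end{lemma}

\begin{proof}
By \eqref{h1}, $\lambda$ is constant or tends to infinity. By \eqref{h2}, $(1/\lambda)'=-t\Phi''(t^2)\lambda^{-3}=O(\lambda^{2\eta-1})$. So $(1/\lambda)'\to0$ in both cases. Fix $M>0$ and let $t\to\infty$ with $|s-t|\le M/\lambda(t)$. The mean value theorem gives $\lambda(s)/\lambda(t)\to1$. Hence, for large $t$,
$$2t\tau(t)^2=\psi'(t)\ge\int_{t-M/\lambda(t)}^t\psi''\ge M\lambda(t).$$
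Since $M$ is arbitrary, $\lambda(t)=o(t\tau(t)^2)$. Therefore $\psi'(s)-\psi'(t)=O(\lambda(t))=o(\psi'(t))$, and $\tau(s)/\tau(t)\to1$ by \eqref{basic}.

Now let $t=|z|$, $\lambda=\lambda(t)$, $\tau=\tau(t)$ and $w\in D(z,R)$. Then $\bigl||P_zw|-t\bigr|<R/\lambda$ and
$$|w|-|P_zw|=\frac{|w-P_zw|^2}{|w|+|P_zw|}=O\Bigl(\frac1{t\tau^2}\Bigr)=o\Bigl(\frac1\lambda\Bigr).$$
Thus $\lambda(|w|)/\lambda\to1$ and $\tau(|w|)/\tau\to1$. Also $\|P_w-P_z\|\le4|w-z|/t=O(1/(t\tau))=o(\tau/\lambda)$. So replacing $P_z$ by $P_w$ in the definition of $|\xi|_z$ changes it by $o(\tau|\xi|)=o(|\xi|_z)$. This proves the first claim. For bounded $z$, the point $w$ is bounded too, and both norms are uniformly equivalent to the Euclidean one.
\end{proof}

Next comes the usual covering lemma for slowly varying norms (compare \cite[Section 1.4]{H2}). Call $\{z_j\}$ an \emph{$r$-lattice} if the balls $D(z_j,r/3)$ cover $\C^n$ and the balls $D(z_j,\delta)$ are disjoint for some $\delta>0$. It is then an $R$-lattice for every $R\ge r$.

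\begin{lemma}\label{lattice}
An $r$-lattice exists for each $r>0$. For any such lattice and any $R>0$, the number of balls $D(z_j,R)$ that meet $D(z,R)$ is bounded independently of $z$. In particular $|z_j|\to\infty$.
\end{lemma}

\begin{proof}
If $D(z,R)$ meets $D(w,R)$, then $|\cdot|_z\simeq|\cdot|_w$ by Lemma \ref{slow}. Take a maximal disjoint family of balls $D(z_j,\delta)$ with $\delta\le1$. Every $D(z,\delta)$ meets one of them, and then $|z-z_j|_{z_j}\le C\delta$ with $C$ independent of $\delta$. A small $\delta$ therefore gives an $r$-lattice. If $D(z_j,R)$ meets $D(z,R)$, then $D(z_j,\delta)$ lies in a ball $D(z,R')$ of fixed radius and fills a fixed fraction of its volume. This bounds the number of such $j$.
\end{proof}

\begin{lemma}\label{peak}
For each $r>0$ there are functions $e_z=e_{z,r}\in F^2_\Psi$, $z\in\C^n$, with
\begin{equation}\label{ez}
\|e_z\|_\Psi\lesssim1,\qquad |e_z|^2e^{-\varphi}\simeq\frac1{|D(z,r)|}\quad\text{on }D(z,r),
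\end{equation}
and $e_z\to0$ weakly as $|z|\to\infty$.
\end{lemma}

\begin{proof}
After a unitary change of variables, $z=(t,0,\dots,0)$ with $t\ge0$. Write $\lambda=\lambda(t)$, $\tau=\tau(t)$ and $w=(t+a+ib,w')$, where $a,b\in\mathbb R$ and $w'\in\C^{n-1}$. The height of $\varphi$ above its tangent plane at $z$ is
$$Q(w)=\varphi(w)-\psi(t)-\psi'(t)a .$$
By Taylor's formula, \eqref{hess} and Lemma \ref{slow}, we have $0\le Q\lesssim1$ on $D(z,r)$.

There are two global lower bounds. Since $\Psi$ is convex and $|w|^2-t^2=2ta+|w-z|^2$, we have $Q(w)\ge\tau^2|w-z|^2\ge\tau^2|w'|^2$. Since $\Psi$ increases, $Q(w)\ge q(a):=\psi(t+a)-\psi(t)-\psi'(t)a$. The function $q$ is convex with $q(0)=q'(0)=0$. By \eqref{basic} and Lemma \ref{slow}, $q''(a)\ge2\lambda(t+a)^2\ge2c\lambda^2$ for $|a|<1/\lambda$, with $c>0$ independent of $z$. So $q(\pm1/\lambda)\ge c$, and by convexity $q(a)\ge c\lambda|a|-c$ for all $a$. Adding the two bounds gives
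\begin{equation}\label{Q}
2Q(w)\ge c\lambda|a|+\tau^2|w'|^2-c .
\end{equation}

It remains to create decay in $b$. The entire function $S(\zeta)=\sinh\zeta/\zeta$ satisfies $|S(\zeta)|\simeq1$ for $|\zeta|\le1$, and $|S(\zeta)|^2\lesssim e^{2|\operatorname{Re}\zeta|}/(1+|\zeta|^2)$ on $\C$. With $\varepsilon=\min\{1/r,c/8\}$, define
$$e_z(w)=\lambda\tau^{n-1}\exp\Bigl(\frac{\psi(t)+\psi'(t)(w_1-t)}2\Bigr)\,S\bigl(\varepsilon\lambda(w_1-t)\bigr).$$
Then, by \eqref{Q},
$$|e_z(w)|^2e^{-\varphi(w)}=\lambda^2\tau^{2n-2}e^{-Q(w)}\bigl|S(\varepsilon\lambda(a+ib))\bigr|^2
\lesssim\lambda e^{-c\lambda|a|/4}\cdot\frac{\lambda}{1+\varepsilon^2\lambda^2b^2}\cdot\tau^{2n-2}e^{-\tau^2|w'|^2/2}.$$
The equality gives the second part of \eqref{ez}. The three factors on the right have finite integrals independent of $z$, which gives the first part. Finally, for fixed $w$ and large $t$ we have $|a|\ge t/2$, so the right side is at most $\lambda^{2n}e^{-c\lambda t/8}\lesssim t^{-2n}$. Thus the bounded family $e_z$ tends to $0$ pointwise, hence weakly.
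\end{proof}

If $g$ is entire and $w\in D(z,r)$, apply the sub-mean value inequality to $|g/e_{z,2r}|^2$ on the translate $D(z,r)+(w-z)\subset D(z,2r)$. The result is
\begin{equation}\label{mean}
|g(w)|^2e^{-\varphi(w)}\lesssim\frac{\|g\|_{D(z,2r)}^2}{|D(z,r)|},\qquad w\in D(z,r).
\end{equation}

\section{Boundedness and Compactness of Hankel Operators}\label{s3}

We quote H\"ormander's theorem \cite{H} in the form given by Demailly \cite{D}. It holds for every strictly plurisubharmonic $C^2$ weight $\varphi$ on $\C^n$. For $\alpha=\sum\alpha_l\,d\bar w_l$, write $\alpha\cdot\bar\xi=\sum\alpha_l\bar\xi_l$.

\begin{lemma}\label{hor}
Let $\alpha$ be a $\db$-closed $(0,1)$-form with $L^2_{\rm loc}$ coefficients, and let $m\in L^2_\Psi$. Suppose that $|\alpha(w)\cdot\bar\xi|^2\le|m(w)|^2\mathcal L_w(\xi)$ for almost every $w$ and all $\xi$. Then $\db v_0=\alpha$ has a solution with $\|v_0\|_\Psi\le\|m\|_\Psi$.
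\end{lemma}

For a ball $D$ let $d_D(u)=\inf\{\|u-h\|_D:h\in H(D)\}$. The infimum is attained, because the square integrable holomorphic functions form a closed subspace. Fix an $r$-lattice $\{z_j\}$ and put
$$D_j=D(z_j,r),\qquad B_j=D(z_j,2r),\qquad a_j=G_r(f)(z_j).$$
By Lemma \ref{lattice}, both families of balls are locally finite and have bounded overlap.

\begin{lemma}\label{glue}
For every $u\in L^2_\Psi$,
$$\|u-Pu\|_\Psi^2\simeq\sum_jd_{D_j}(u)^2 .$$
\end{lemma}

\begin{proof}
Since $d_{D_j}(u)\le\|u-Pu\|_{D_j}$, bounded overlap gives $\gtrsim$. For the converse, let $h_j\in H(D_j)$ attain $d_{D_j}(u)$, and set $m=\sum_j\chi_{D_j}|u-h_j|$. Then $\|m\|_\Psi^2\lesssim\sum_jd_{D_j}(u)^2<\infty$.

The Lipschitz function $\gamma_j(w)=\max\{0,\,2-3|w-z_j|_{z_j}/r\}$ has compact support in $D_j$, and $\sum_j\gamma_j\ge1$. By the triangle inequality and Lemma \ref{slow},
$$|\db\gamma_j(w)\cdot\bar\xi|\le\frac3r\,\chi_{D_j}(w)|\xi|_{z_j}\lesssim\chi_{D_j}(w)|\xi|_w\quad\text{a.e.}$$
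Consider the locally Lipschitz function
$$v=\frac{\sum_j\gamma_jh_j}{\sum_j\gamma_j},\qquad\text{for which}\qquad\db v=\frac{\sum_j(h_j-v)\,\db\gamma_j}{\sum_j\gamma_j}.$$
We have $|u-v|\le m$, and so $|h_j-v|\le2m$ on $D_j$. Hence $|\db v(w)\cdot\bar\xi|\lesssim m(w)|\xi|_w$. By \eqref{levi} and Lemma \ref{hor}, there is $v_0$ with $\db v_0=\db v$ and $\|v_0\|_\Psi\lesssim\|m\|_\Psi$. Then $h=v-v_0$ is entire and $\|u-h\|_\Psi\lesssim\|m\|_\Psi$. In particular $h\in F^2_\Psi$, so $\|u-Pu\|_\Psi\le\|u-h\|_\Psi\lesssim\|m\|_\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $D=D(z,r)$. For $g\in F^2_\Psi$ and $h\in H(D)$ we have $d_D(fg)\le\|(f-h)g\|_D$. Also, multiplication by $e_z$ maps $H(D)$ onto itself. So \eqref{mean} and \eqref{ez} give, respectively,
\begin{equation}\label{local}
d_{D(z,r)}(fg)\lesssim G_r(f)(z)\,\|g\|_{D(z,2r)},\qquad d_{D(z,r)}(fe_z)\simeq G_r(f)(z).
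\end{equation}
By Lemma \ref{glue} with $u=fg$ and the first of these estimates,
\begin{equation}\label{upper}
\|H_fg\|_\Psi^2\lesssim\sum_ja_j^2\|g\|_{B_j}^2\lesssim\Bigl(\sup_ja_j^2\Bigr)\|g\|_\Psi^2,\qquad g\in\Gamma .
\end{equation}
Thus $\|H_f\|\lesssim\|f\|_{\BDA}$.

Conversely, let $H_f$ be bounded. For $g\in\Gamma$ the function $fg-H_fg$ is entire, so
\begin{equation}\label{lower}
d_{D(z,r)}(fg)\le\|H_fg\|_{D(z,r)} .
\end{equation}
Both sides are continuous seminorms on $F^2_\Psi$, the left one by \eqref{local}. Hence \eqref{lower} holds for all $g\in F^2_\Psi$. Taking $g=e_z$ gives
\begin{equation}\label{test}
G_r(f)(z)\lesssim\|H_fe_z\|_\Psi\lesssim\|H_f\|,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $H_f$ is compact, then $\|H_fe_z\|_\Psi\to0$ by Lemma \ref{peak}, and $f\in\VDA$ by \eqref{test}.

For the converse it is enough to assume $a_j\to0$. Then $H_f$ is bounded, and \eqref{upper} extends by continuity to $F^2_\Psi$. Let $g_l\to0$ weakly with $\|g_l\|_\Psi\le1$. Then $g_l\to0$ locally uniformly, so $\|g_l\|_{B_j}\to0$ for each $j$. By \eqref{upper}, $\limsup_l\|H_fg_l\|_\Psi\lesssim\sup_{j>J}a_j$ for every $J$. Hence $H_fg_l\to0$.
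\end{proof}

\section{An Integral Estimate}\label{s4}

Theorem \ref{T3} mentions the reproducing kernel, so we now derive the facts about it that are needed.

\begin{lemma}\label{diag}
For each $r>0$ we have $K(z,z)e^{-\varphi(z)}\simeq1/|D(z,r)|$ and $\nu_\Psi(D(z,r))\simeq1$. There is $r_0>0$ such that $|k_z|^2e^{-\varphi}\simeq1/|D(z,r_0)|$ on $D(z,r_0)$.
\end{lemma}

\begin{proof}
Since $k_z(z)^2=K(z,z)=\sup\{|g(z)|^2:g\in F^2_\Psi,\ \|g\|_\Psi\le1\}$, the first estimate follows from \eqref{ez} and \eqref{mean}. The second then follows from Lemma \ref{slow}. The function $h=k_z/e_{z,1}$ satisfies $|h(z)|\gtrsim1$, and $|h|\lesssim1$ on $D(z,1)$ by \eqref{mean}. The Schwarz lemma on complex lines through $z$ gives $|h(w)-h(z)|\lesssim|w-z|_z$ there. So $|h|\simeq1$ on $D(z,r_0)$ for a small $r_0$.
\end{proof}

Join two indices $j,l$ by an edge when $B_j\cap B_l\ne\emptyset$, and let $\sigma$ be the distance in the resulting graph. This graph has subexponential growth.

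\begin{lemma}\label{growth}
If $0<\theta<1$, then $\sup_j\sum_l\theta^{\sigma(j,l)}<\infty$.
\end{lemma}

\begin{proof}
There is $R$ such that $z_l\in D(z_j,R)$ whenever $j$ and $l$ are adjacent. Let $\varepsilon>0$. By Lemma \ref{slow}, the norm changes by a factor of at most $e^\varepsilon$ along each edge, except for edges whose two centres lie in a fixed bounded set. On that set all the norms are uniformly equivalent. So the part of a path from its first to its last exceptional edge changes the norm by a factor of at most $C_\varepsilon$. Hence $\sigma(j,l)\le m$ implies
$$A^{-1}|\cdot|_{z_j}\le|\cdot|_{z_l}\le A|\cdot|_{z_j},\qquad A=C_\varepsilon e^{\varepsilon m}.$$
The disjoint balls $D(z_l,\delta)$ with $\sigma(j,l)\le m$ therefore lie in $D(z_j,(mR+\delta)A)$, and each has volume at least $|D(z_j,\delta/A)|$. Their number is at most $A^{4n}(1+mR/\delta)^{2n}$. Choose $\varepsilon$ with $e^{4n\varepsilon}\theta<1$ and sum over $m$.
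\end{proof}

Exponential decay of weighted Bergman projections is known in great generality; see Delin \cite{De}. Here it follows from Lemma \ref{glue} by iterating local projections, a device from numerical analysis \cite{DMS,KPY}.

\begin{lemma}\label{int}
For every $p>0$,
$$\sup_j\int_{\C^n}\|k_z\|_{B_j}^p\,d\nu_\Psi(z)<\infty .$$
\end{lemma}

\begin{proof}
Let $E_j$ be the orthogonal projection of $L^2_\Psi$ onto the functions that vanish off $B_j$ and are orthogonal on $B_j$ to all square integrable $h\in H(B_j)$. Then $E_j=\chi_{B_j}E_j\chi_{B_j}$ and $\langle E_ju,u\rangle=d_{B_j}(u)^2$. Lemma \ref{glue}, with radius $2r$, says that
$$c(I-P)\le\sum_jE_j\le C(I-P)$$
for some $0<c<C$. So the self-adjoint operator $W=I-C^{-1}\sum_jE_j$ is the identity on $F^2_\Psi$, and has norm at most $\theta=1-c/C$ on the orthogonal complement. Thus $\|W^m-P\|\le\theta^m$. Expanding the power shows that $\chi_{B_l}W^m\chi_{B_j}=0$ when $\sigma(j,l)\ge m+2$. It follows that
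$$\|\chi_{B_l}P\chi_{B_j}\|\le\theta^{\sigma(j,l)-2}.$$
Let $z\in D_l$. By \eqref{mean} and Lemma \ref{diag}, $|\langle g,k_z\rangle|\lesssim\|g\|_{B_l}$ for $g\in F^2_\Psi$. With $g=P(\chi_{B_j}k_z)$ we obtain
$$\|k_z\|_{B_j}^2=\langle g,k_z\rangle\lesssim\theta^{\sigma(j,l)}\|k_z\|_{B_j}.$$
Since $\nu_\Psi(D_l)\simeq1$, the integral is at most a constant times $\sum_l\theta^{p\sigma(j,l)}$, and Lemma \ref{growth} applies.
\end{proof}

\section{Schatten Class Hankel Operators}\label{s5}

We count singular values directly, which treats all $p$ at once and avoids Toeplitz operators. For other weights, Liu, Wang and Xia \cite{LWX} also use local Taylor approximation for the upper bound and prove a lower bound up to a change of index. Trace arguments for singular values occur in \cite{EE,FWZ}.

\begin{lemma}\label{count}
For $f\in\mathcal S$, $p>0$ and any $r$-lattice, $\|H_f\|_{S_p}^p\simeq\sum_ja_j^p$.
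\end{lemma}

\begin{proof}
If either side is finite, then $H_f$ is compact and $a_j\to0$, by Theorem \ref{T2} and its proof. For $s>0$ let $N(s)$ be the number of singular values greater than $s$, and let $J(s)$ be the finite set $\{j:a_j>s\}$. We claim that
\begin{equation}\label{N}
N(C_1s)\le\sum_{j\in J(s)}\Bigl(1+\log_2\frac{a_j}s\Bigr)^n,\qquad N(c_1s)\gtrsim\#J(s)
\end{equation}
for some constants $c_1,C_1>0$. Integrating both inequalities against $ps^{p-1}ds$ over $(0,\infty)$ then gives the lemma.

Suppose that all derivatives of $g\in F^2_\Psi$ of order less than $m$ vanish at $z_j$. The expansion of $g/e_{z_j,4r}$ in homogeneous polynomials about $z_j$ has no terms of degree less than $m$. Its terms are orthogonal for $dV$ on every ball centred at $z_j$. Scaling and \eqref{ez} therefore give
$$\|g\|_{B_j}\lesssim2^{-m}\|g\|_{D(z_j,4r)},$$
uniformly in $m$. Impose this vanishing with $m=m_j=\lceil\log_2(a_j/s)\rceil$ for each $j\in J(s)$. This defines a subspace of codimension at most $\sum_{j\in J(s)}m_j^n$. On it, \eqref{upper} gives $\|H_fg\|_\Psi^2\lesssim s^2\sum_j\|g\|_{D(z_j,4r)}^2\lesssim s^2\|g\|_\Psi^2$. The min-max principle yields the first part of \eqref{N}.

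For $j\in J(s)$, the Hahn--Banach theorem provides $v_j\in F^2_\Psi$ such that $|\langle g,v_j\rangle|\le d_{D_j}(fg)/a_j$ for all $g\in F^2_\Psi$, with equality at $g=e_{z_j}$. Let $T=\sum_{j\in J(s)}\langle\cdot,v_j\rangle v_j$. By \eqref{ez}, \eqref{local}, \eqref{lower} and bounded overlap, there are constants $c,C>0$ with
$$\|v_j\|_\Psi^2\ge2c,\qquad0\le T\le CI,\qquad s^2\langle Tg,g\rangle\le C\|H_fg\|_\Psi^2 .$$
Put $M=\#J(s)$. Then $T$ has rank at most $M$ and trace at least $2cM$. Eigenvalues not exceeding $c$ contribute at most $cM$ to the trace, so at least $cM/C$ eigenvalues exceed $c$. For $g\ne0$ in the span of their eigenvectors, $\|H_fg\|_\Psi^2>(c/C)s^2\|g\|_\Psi^2$. This proves the second part of \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(A)$\Leftrightarrow$(B): By Lemma \ref{slow}, there are radii $\rho<r<R$ such that $D(w,\rho)\subset D(z,r)\subset D(w,R)$ whenever $z\in D(w,\rho)$. Take a $\rho$-lattice $\{w_j\}$. On $D(w_j,\rho)$ we have $G_\rho(f)(w_j)\lesssim G_r(f)\lesssim G_R(f)(w_j)$. Since $\nu_\Psi(D(w_j,\rho))\simeq1$,
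$$\sum_jG_\rho(f)(w_j)^p\lesssim\int_{\C^n}G_r(f)^p\,d\nu_\Psi\lesssim\sum_jG_R(f)(w_j)^p .$$
The sequence $\{w_j\}$ is also an $R$-lattice, so both sums are comparable to $\|H_f\|_{S_p}^p$ by Lemma \ref{count}.

(C)$\Rightarrow$(A): By Lemma \ref{diag}, $k_z$ can replace $e_z$ in \eqref{local} when the radius is $r_0$. Hence $G_{r_0}(f)(z)\simeq d_{D(z,r_0)}(fk_z)\le\|H_fk_z\|_\Psi$. Now apply the first part with radius $r_0$.

(A)$\Rightarrow$(C): From \eqref{upper} we get
$$\|H_fk_z\|_\Psi^p\lesssim\Bigl(\sum_ja_j^2\|k_z\|_{B_j}^2\Bigr)^{p/2}\lesssim\sum_ja_j^p\|k_z\|_{B_j}^{\min\{p,2\}}.$$
The last step uses subadditivity if $p\le2$, and H\"older's inequality with $\sum_j\|k_z\|_{B_j}^2\lesssim1$ if $p>2$. By Lemmas \ref{int} and \ref{count},
$$\int_{\C^n}\|H_fk_z\|_\Psi^p\,d\nu_\Psi(z)\lesssim\sum_ja_j^p\simeq\|H_f\|_{S_p}^p .$$
The three steps also give the stated comparisons.
\end{proof}

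\end{document}
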